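\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Rey}{\mathrm{Re}}

\begin{document}

\title{Universality of superstatistics for Lagrangian\\ structure functions and correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that one fixed system of linear Langevin equations with slowly fluctuating temperatures can reproduce the intermittency of any stationary velocity signal of finite energy. A single choice of temperatures matches the structure functions (maximized over shorter lags), the acceleration moments and the time-averaged magnitude correlations of all orders greater than one. The match holds at all lags, up to factors that are independent of the signal and hence of the Reynolds number. The range of orders is optimal. An ensemble of stationary Gaussian processes can match the structure functions while keeping the covariance exact. As an example, we solve a causal, mixing, 3-dimensional model with a fluctuating dissipative time scale.
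\end{abstract}

\section{Background: How much can superstatistics describe?}

Take a linear Langevin equation and let its inverse temperature $\beta$ wander slowly. The solution is Gaussian when the temperature history is known, and it acquires heavy tails when that history is averaged out. This is superstatistics \cite{BC}.

Beck \cite{Beck} applied the idea to the velocity difference $u$ of a turbulent tracer over a time lag $\tau$. His model gives the acceleration density, the dependence between components, the correlation function $C(t)=\frac13\av{u_x^2}e^{-\gamma t}(2\cos Bt+1)$, and the exponents
\begin{equation}\label{parabola}
\av{|u|^j}\sim\tau^{\zeta_j},\qquad
\zeta_j=\left(\tfrac12+\lambda^2\right)j-\tfrac12\lambda^2j^2 .
\end{equation}
These compare well with experiments. However, each lag has its own equation, and (\ref{parabola}) rests on power laws assumed for the parameters. Moreover, $u$ is not the increment of any stationary velocity $v$ of finite energy. For such an increment the variance of $\int_0^Tu_x\,dt$ is at most $4\tau^2\av{v_x^2}$, whereas $\int_0^\infty C\,dt>0$ makes it grow linearly in $T$.

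Several approaches do give a single velocity process. One group uses cascades:
\begin{itemize}
\item Prescribed inertial-range scaling is obtained from sums of modes with multiplicative amplitudes \cite{multiaffine}, multifractal random walks \cite{BM} and multifractal Volterra processes \cite{SH}.
\item Viggiano et al.\ \cite{Vig} built a smooth causal multifractal velocity. They point out that it misses the effects of a fluctuating dissipative time, which they treat by multifractal phenomenology instead.
\item Zamansky \cite{Zam} developed a vector model in which the acceleration responds to the local dissipation and kinetic energy.
\end{itemize}
A second group uses ensembles of Gaussian processes \cite{Wil}:
\begin{itemize}
\item Bentkamp, Lalescu and Wilczek \cite{BLW} found that simulated trajectories split into nearly Gaussian sub-ensembles.
\item Friedrich et al.\ \cite{Fri} constructed an ensemble with lognormal scaling.
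\item Warnecke et al.\ \cite{War} did so for a general singularity spectrum, including the dissipation range. This is the work closest to ours. Such ensembles are not ergodic.
\end{itemize}
The possible exponents have also been characterized when each lag is treated separately \cite{Ham}.

These works start from an assumed scaling law or from particular data. They leave open whether the true tracer statistics, whatever they are, lie within the reach of superstatistics. Theorems~\ref{main} and~\ref{frozen} settle this for structure functions, with no scaling assumption. Theorem~\ref{cascade} supplies, at the level of exponents, the fluctuating dissipative time that is missing from the process in \cite{Vig}.

Our tools are classical. We use the Littlewood--Paley approach to moduli of continuity (see, e.g., \cite{DDT}), a variant of Peetre's maximal function \cite{Pee}, and transference \cite{CW}. Related ideas are Gaussian scale mixtures for wavelet coefficients \cite{WS} and Gaussian randomization of wavelet series \cite{EJV}.

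\section{A hierarchy of Langevin equations}

Fix a unit of time and a number $0<\kappa\le\frac12$. Put $\gamma_k=2^k$ for $k\in\mathbb Z$. The velocity $v\in\mathbb R^3$ is a sum of modes,
\begin{equation}\label{model}
v=\sum_kv_k,\qquad
\ddot v_k+2\gamma_k\dot v_k+\gamma_k^2v_k=2\gamma_k^{3/2}\,b_k(t)\,L_k(t).
\end{equation}
The $L_k=\dot W_k$ are independent unit white noises in $\mathbb R^3$. Each mode is a critically damped version of Sawford's model \cite{Saw}, with temperature $b_k^2$.

An \emph{environment} is a jointly stationary family of scalar processes $b_k\ge0$, independent of the noises, such that $\sum_k\av{b_k^2}<\infty$ and
\begin{equation}\label{slow}
b_k(t')\le e^{\kappa\gamma_k|t-t'|}\,b_k(t)\qquad\text{for all }t,t',k.
\end{equation}
Thus $1/\kappa$ measures the separation of time scales in each mode. The stationary solution is
\begin{equation}\label{sol}
v_k(t)=\gamma_k^{1/2}\int_{-\infty}^th(\gamma_k(t-s))\,b_k(s)\,dW_k(s),
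\qquad h(y)=2ye^{-y}\,1_{y>0}.
\end{equation}
Since $\int h^2=1$, the series for $v$ converges in mean square. The process is causal and isotropic, and it is Gaussian given the environment.

We write $u_\tau(t)=v(t+\tau)-v(t)$ and define
\[
w_k=\min(1,\gamma_k\tau),\qquad
Q_\tau=\Big(\sum_kw_k^2b_k^2\Big)^{1/2},\qquad
Q_*=\Big(\sum_k\gamma_k^2b_k^2\Big)^{1/2}.
\]
Note that $Q_\tau/\tau$ increases to $Q_*$ as $\tau$ decreases to $0$. The notation $X\asymp Y$ means $cY\le X\le CY$ with positive constants $c,C$.

\begin{lemma}\label{local}
Given the environment, $u_\tau(t)$ is a centred Gaussian vector with covariance $\Sigma_\tau(t)^2I$. With absolute constants,
\[
c\,Q_\tau(t+\tau)\le\Sigma_\tau(t)\le C\,[Q_\tau(t)+Q_\tau(t+\tau)].
\]
\end{lemma}

\begin{proof}
Put $x=\gamma_k\tau$. By (\ref{sol}), mode $k$ contributes
\[
\int_0^\infty[h(y)-h(y-x)]^2\,b_k(t+\tau-y/\gamma_k)^2\,dy
\]
to $\Sigma_\tau(t)^2$. By (\ref{slow}), the last factor lies between $e^{-y}b_k(t+\tau)^2$ and $e^{y}b_k(t+\tau)^2$.

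For $\frac14\le y\le\frac12$ we have $h(y)-h(y-x)\ge e^{-1/2}\min(x,\frac14)$. This gives the lower bound.

For the upper bound with $x\le1$, use $|h(y)-h(y-x)|\le2e\,x(1+y)e^{-y}$. With $x>1$, bound the squared bracket by $2h(y)^2+2h(y-x)^2$. Compare $b_k$ with $b_k(t+\tau)$ in the first term and with $b_k(t)$ in the second, and use $\int h^2e^y\,dy<\infty$. Finally, sum over $k$.
\end{proof}

The same comparison applies to $\dot v_k$. If $\av{Q_*}<\infty$, then $a=\sum_k\dot v_k$ converges in mean and is the acceleration. Given the environment, $a(t)$ is Gaussian with covariance $\beta(t)^{-1}I$, where
\begin{equation}\label{beta}
\beta(t)^{-1}=\sum_k\gamma_k^2\int_0^\infty h'(y)^2\,b_k(t-y/\gamma_k)^2\,dy\asymp Q_*(t)^2 .
\end{equation}

\section{Universality of superstatistics}

We need a quantity that detects both moments and correlations. Let $1<j,q<\infty$ and let $\mu$ be a probability measure on the time axis. For a stationary process $f$ put
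\begin{equation}\label{norm}
\|f\|=\av{\Big(\int|f(t)|^q\,\mu(dt)\Big)^{j/q}}^{1/j}.
\end{equation}
This norm is invariant under time shifts. For $q=j$ it equals $\av{|f|^j}^{1/j}$. For $j=nq$ with an integer $n$, its $j$th power is the $n$-time correlation of $|f|^q$, averaged over the window $\mu$.

Now let $V$ be any stationary measurable process in $\mathbb R^3$ with $\av{|V|^2}<\infty$. It may, for example, be a tracer velocity in a stationary Navier--Stokes flow. Put
\[
U_s(t)=V(t+s)-V(t),\qquad \Omega(\tau)=\sup_{0<s\le\tau}\|U_s\| .
\]
If $\|U_\tau\|$ increases with the lag, then $\Omega(\tau)=\|U_\tau\|$. The supremum is needed for signals such as periodic ones.

\begin{theorem}\label{main}
For every such $V$ and every $\kappa\in(0,\frac12]$ there is an environment for which the solution of (\ref{model}) satisfies
\begin{equation}\label{equiv}
c\,\Omega(\tau)\le\|u_\tau\|\le C\,\Omega(\tau)
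\end{equation}
simultaneously for all $\tau>0$, all $1<j,q<\infty$ and all $\mu$. The constants depend only on $j,q,\kappa$.

If $V$ has an acceleration $A=\dot V$ with $\|A\|<\infty$, then also $\|a\|\asymp\|A\|$. If $V$ is ergodic or mixing, then so is $v$.
\end{theorem}

The constants do not depend on the Reynolds number. Hence the model inherits the scaling exponents of $V$, any logarithmic corrections to them, and the Reynolds number scaling of its acceleration moments.

How are the temperatures found? Choose a real even Schwartz function $\psi$ whose Fourier transform is supported in $\frac12\le|\xi|\le2$ and satisfies $\sum_k\hat\psi(\xi/\gamma_k)^2=1$ for $\xi\ne0$. For a function $\chi$ write $\chi_k(t)=\gamma_k\chi(\gamma_kt)$. Take $V$ independent of the noises and set
\begin{equation}\label{env}
d_k=\psi_k*V,\qquad
b_k(t)=\sup_{y\in\mathbb R}\,e^{-\kappa|y|}\,|d_k(t-y/\gamma_k)| .
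\end{equation}
So $b_k$ is a slow envelope of the $k$th octave of the signal, and (\ref{slow}) holds by the triangle inequality. We must show that discarding the phases and directions costs only a constant, however many octaves there are.

We use two standard facts \cite{HNVW}, whose constants depend only on $j,q$.
\begin{itemize}
\item \emph{Mikhlin's theorem.} For a Schwartz function $K$ put $[K]=\sup_\xi(|\hat K(\xi)|+|\xi\hat K'(\xi)|)$. Convolution with $K$ has norm at most $C[K]$ on $L^j(\mathbb R;L^q(\mu))$.
\item \emph{The Kahane--Khintchine inequalities.} The $L^j$ and $L^q$ norms of a centred Gaussian vector in a Banach space are comparable. The same holds for sums with independent random signs $\epsilon_k$. Consequently
\begin{equation}\label{KK}
E_\epsilon\Big\|\sum_k\epsilon_kf_k\Big\|\asymp\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\| .
\end{equation}
\end{itemize}

\begin{lemma}\label{transfer}
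For a stationary $f$ with $\|f\|<\infty$ and a Schwartz function $K$, we have $\|K*f\|\le C[K]\,\|f\|$.
\end{lemma}

\begin{proof}
This is the transference argument of \cite{CW}. Apply Mikhlin's theorem to the $L^q(\mu)$-valued function $F(s)=f(s+\cdot)1_{|s|\le N}$. Averaging gives
\[
\int\av{\|(K*F)(s)\|_{L^q(\mu)}^j}ds\le2N\,(C[K]\,\|f\|)^j .
\]
For $|s|\le N-\sqrt N$, the difference between $(K*F)(s)$ and $(K*f)(s+\cdot)$ has norm (\ref{norm}) at most $\|f\|\int_{|t|>\sqrt N}|K|\,dt$. Restrict the integral to these $s$, divide by $2N$ and let $N\to\infty$.
\end{proof}

\begin{lemma}\label{LP}
Let $S_\tau=(\sum_kw_k^2|d_k|^2)^{1/2}$. For the amplitudes (\ref{env}),
\[
c\,\Omega(\tau)\le\|S_\tau\|\le\|Q_\tau\|\le C\,\Omega(\tau).
\]
\end{lemma}

\begin{proof}
The middle inequality follows from $|d_k|\le b_k$. In each of the other two we may assume that the larger side is finite.

(a) \emph{Upper bound.} Put $Y=\tau^{-1}\int_0^\infty e^{-s/\tau}U_s\,ds$. Splitting an increment into short ones gives $\|U_s\|\le(1+s/\tau)\Omega(\tau)$, so $\|Y\|\le2\Omega(\tau)$. The map $V\mapsto Y$ has Fourier symbol
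\[
r(\xi)=\frac{i\tau\xi}{1-i\tau\xi},\qquad \frac1{r(\xi)}=\frac1{i\tau\xi}-1 .
\]
Let $\chi$ be $\psi$ or $\psi'$, and let $y\in\mathbb R$. Then
\[
\sum_{|k|\le N}\epsilon_kw_k(\chi_k*V)(\cdot-y/\gamma_k)=K*Y,\qquad
\hat K(\xi)=\sum_{|k|\le N}\epsilon_k\,e^{-iy\xi/\gamma_k}\,\hat\chi(\xi/\gamma_k)\,\frac{w_k}{r(\xi)} .
\]
At most two terms are nonzero at any $\xi$. On the support of term $k$ we have $w_k(|1/r|+|\xi(1/r)'|)\le5$. Hence $[K]\le C(1+|y|)$, uniformly in $N$, $\tau$ and the signs. Lemma~\ref{transfer}, (\ref{KK}) and monotone convergence give
\begin{equation}\label{shifted}
\Big\|\Big(\sum_kw_k^2\,|(\chi_k*V)(\cdot-y/\gamma_k)|^2\Big)^{1/2}\Big\|\le C(1+|y|)\,\Omega(\tau).
\end{equation}

The function $\phi(y)=e^{-\kappa|y|}d_k(t-y/\gamma_k)$ and its derivative are almost surely integrable, since their $L^1$ norms have finite mean. So $\sup|\phi|\le\int|\phi'|$, which gives
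\[
b_k(t)\le\int e^{-\kappa|y|}\big(|\psi_k*V|+|(\psi')_k*V|\big)(t-y/\gamma_k)\,dy .
\]
Apply Minkowski's inequality, first in $\ell^2$ and then in the norm (\ref{norm}). With (\ref{shifted}) we obtain $\|Q_\tau\|\le C\kappa^{-2}\Omega(\tau)$.

(b) \emph{Lower bound.} Fix $0<s\le\tau$ and write $\delta f=f(\cdot+s)-f$. Put
\[
G_\epsilon=\sum_{|k|\le N}\epsilon_kw_kd_k,\qquad
K_\epsilon=\sum_{|k|\le N}\epsilon_kw_k^{-1}\,\delta\psi_k .
\]
Split $K_\epsilon=K^-+\delta K^+$, where $K^-$ collects the terms with $\gamma_k\tau\le1$. On their Fourier supports $|e^{is\xi}-1|+|s\xi|\le4w_k$, so $[K^-]\le C$. The other terms have $w_k=1$, so $K^+$ is a sum of terms $\epsilon_k\psi_k$ and $[K^+]\le C$.

Since $\|\delta f\|\le2\|f\|$, Lemma~\ref{transfer} gives $\|K_\epsilon*G_\epsilon\|\le C\|G_\epsilon\|$. Averaging over the signs and using (\ref{KK}), we get
\[
\Big\|\sum_{|k|\le N}\delta\psi_k*d_k\Big\|=\|E_\epsilon(K_\epsilon*G_\epsilon)\|\le C\|S_\tau\| .
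\]
The sum on the left is obtained from $V$ by the symbol $(e^{is\xi}-1)\sum_{|k|\le N}\hat\psi(\xi/\gamma_k)^2$. This tends boundedly to $e^{is\xi}-1$ at every $\xi$, including $0$. By the spectral theorem the sum tends to $U_s$ in mean square. A subsequence converges almost everywhere for the product of the probability and $\mu$. Fatou's lemma now gives $\|U_s\|\le C\|S_\tau\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $j=q=2$ in Lemma~\ref{LP} and let $\tau\to\infty$. This gives $\sum_k\av{b_k^2}\le C\av{|V|^2}$, so (\ref{env}) is an environment. It does not depend on $\tau,j,q,\mu$.

Given the environment, $u_\tau$ is Gaussian, and the mean of $\int|u_\tau|^qd\mu$ is a constant times $\int\Sigma_\tau^q\,d\mu$. Comparison of Gaussian moments in $L^q(\mu)$ gives $\|u_\tau\|\asymp\|\Sigma_\tau\|$. (If the integral is infinite, first restrict $\mu$ to $\{\Sigma_\tau\le N\}$.) Lemma~\ref{local} gives $\|\Sigma_\tau\|\asymp\|Q_\tau\|$, and Lemma~\ref{LP} then proves (\ref{equiv}).

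If $\|A\|<\infty$, Minkowski's inequality gives $\Omega(\tau)\le\tau\|A\|$. Fatou's lemma gives $\liminf_{\tau\to0}\|U_\tau\|/\tau\ge\|A\|$. Divide Lemma~\ref{LP} by $\tau$ and let $\tau\to0$ to find $\|Q_*\|\asymp\|A\|$. Thus $a$ exists, and (\ref{beta}) with the same Gaussian comparison gives $\|a\|\asymp\|Q_*\|$.

Finally, $v$ is a function of $V$ and the noises that commutes with time shifts. The noises are mixing. Their product with an ergodic or mixing process is again ergodic or mixing, and both properties pass to $v$.
\end{proof}

For ordinary structure functions ($q=j$) the constants can also be made independent of $\kappa$. Build the environment with $\kappa=\frac12$ and replace $b_k(t)$ by $b_k(2\kappa t)$. This leaves the law of $Q_\tau(0)$ unchanged.

\section{Correlations between components and in time}

We start with the components. Suppose that $\av{Q_*}<\infty$ and $Q_*>0$ almost surely. With $\beta$ from (\ref{beta}), conditional Gaussianity gives
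\[
p(a_x)=\frac{\av{\beta^{1/2}e^{-\beta a_x^2/2}}}{\sqrt{2\pi}},\qquad
\frac{p(a_x,a_y)}{p(a_x)p(a_y)}=
\frac{\av{\beta\,e^{-\beta(a_x^2+a_y^2)/2}}}
{\av{\beta^{1/2}e^{-\beta a_x^2/2}}\av{\beta^{1/2}e^{-\beta a_y^2/2}}} .
\]
These are the general formulas of \cite{Beck}. In (\ref{model}) they hold exactly at finite $\kappa$.

Next, (\ref{sol}) and the It\^o isometry give $\av{v_x(t)v_x(0)}=\sum_k\av{b_k^2}(1+\gamma_kt)e^{-\gamma_kt}$ for $t\ge0$. If $0<\av{Q_*^2}<\infty$, it follows that
\[
\av{a_x(t)a_x(0)}=\sum_k\gamma_k^2\av{b_k^2}(1-\gamma_kt)\,e^{-\gamma_kt}.
\]
This function integrates to zero over $t\ge0$, as a stationary velocity requires. In particular, it crosses zero without any rotation term.

Magnitudes can stay correlated for much longer. Take $j=2q$ and let $\mu$ be uniform on $[0,T]$. Whenever the right side below is finite, Theorem~\ref{main} gives
\[
\int_0^T(T-t)\av{|a(0)|^q|a(t)|^q}dt\asymp\int_0^T(T-t)\av{|A(0)|^q|A(t)|^q}dt
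\]
for $q>1$, uniformly in $T$. Similarly, the choice $q=2$ covers the moments of the coarse-grained squared acceleration used in \cite{BLW}.

If ergodicity is not required, the covariance can be matched exactly. This is the setting of \cite{Wil,BLW,Fri,War}.

\begin{theorem}\label{frozen}
Let $V$ be as in Theorem~\ref{main} and centred. There is a mixture $\tilde v$ of centred stationary Gaussian processes with exactly the same two-time covariance matrix as $V$. Its increments satisfy
\[
\sup_{0<s\le\tau}\av{|\tilde u_s|^j}\asymp\sup_{0<s\le\tau}\av{|U_s|^j}
\]
for all $\tau>0$ and $j>1$, with constants depending only on $j$.
\end{theorem}

\begin{proof}
Let $F$ be the matrix spectral measure of $V$. Let $G_k$ be a centred stationary Gaussian process with spectral measure $F_k=\hat\psi(\xi/\gamma_k)^2F$. Let $G$ be a centred Gaussian vector with covariance $F(\{0\})$. Take these independent of each other and of $V$, and put
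\[
\tilde v(t)=G+\sum_k\theta_kG_k(t),\qquad \theta_k=\frac{|d_k(0)|}{\av{|d_k|^2}^{1/2}},
\]
omitting terms with $F_k=0$. Since $\av{\theta_k^2}=1$, the spectral measure of $\tilde v$ is $F$.

Given the $\theta_k$, the process is Gaussian with mean square increment
\[
D(s)=\sum_k|d_k(0)|^2\int2(1-\cos s\xi)\,\pi_k(d\xi).
\]
Here $\pi_k=\operatorname{tr}F_k/\av{|d_k|^2}$ is a probability measure on $\gamma_k/2\le|\xi|\le2\gamma_k$. Comparison of Gaussian moments gives $\av{|\tilde u_s|^j}\asymp\av{D(s)^{j/2}}$.

Write $S=S_\tau(0)$. For $s\le\tau$ we have $D(s)\le4S^2$. The inequality $1-z^{-1}\sin z\ge c\min(1,z^2)$ gives $\tau^{-1}\int_0^\tau D\,ds\ge cS^2$. Together these imply $\tau^{-1}\int_0^\tau D^{1/2}ds\ge cS/2$. By Minkowski's inequality, $\sup_{s\le\tau}\av{D(s)^{j/2}}\asymp\av{S^j}$. Now apply Lemma~\ref{LP} with $q=j$ and $\kappa=\frac12$.
\end{proof}

\section{Scaling exponents with a fluctuating dissipative time}

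We now give an explicit environment that needs no input signal. Use large-scale units, so that $\Rey=1/\nu$, and write $\tau_k=2^{-k}$. Let $Z_1,Z_2,\dots$ be independent copies of a stationary mixing process $Z$ with $|Z(t)-Z(t')|\le|t-t'|$. Define $\zeta_p$ by
\[
\av{e^{pZ}}=2^{-\zeta_p}.
\]
We assume that this is finite for $p\ge0$ and that $\zeta_2>0$. The function $\zeta$ is concave, with $\zeta_0=0$, and it is smooth for $p>0$.

Put $b_k=0$ for $k<0$. For $k\ge0$ put
\begin{equation}\label{casc}
M_k(t)=\exp\sum_{i=1}^kZ_i(\kappa\gamma_it/6),\qquad
\rho_k=\Rey\,\tau_kM_k^2,\qquad
b_k=M_k\min(1,\rho_k).
\end{equation}
Products of this kind come from \cite{multiaffine}. The cutoff by the local Reynolds number $\rho_k$ follows the idea of \cite{cutoff}.

The Lipschitz constant of $\log M_k$ is at most $\kappa\gamma_k/3$, and that of $\log b_k$ is at most $\kappa\gamma_k$. So (\ref{slow}) holds. Also $\av{b_k^2}\le\tau_k^{\zeta_2}$, so (\ref{casc}) is an environment. The velocity is mixing, by the argument used for Theorem~\ref{main}.

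Beck's exponents (\ref{parabola}) correspond to a Gaussian one-time law for $Z$, with mean $-(\frac12+\lambda^2)\ln2$ and variance $\lambda^2\ln2$. Such a $Z$ exists. Take the distance from $t$ to the nearest point of a unit Poisson process, with an independent random sign on each interval between points. This process is mixing and 1-Lipschitz, and it has density $e^{-2|z|}$. The increasing map from this law to a Gaussian law with distribution function $\Phi$ has derivative $2\min(\Phi,1-\Phi)/\Phi'$, which is bounded. Apply this map and slow down time by a constant factor.

\begin{theorem}\label{cascade}
Let $j>1$ and $0<\zeta_j<j$.

(a) For $\Rey=\infty$, that is $b_k=M_k$, we have $\av{|u_\tau|^j}\asymp\tau^{\zeta_j}$ for $0<\tau\le1$.

(b) Suppose also that $\zeta_{3j}>0$. Then $p+2\zeta_p=3j$ has a unique root $p_j$ in $(j,3j)$. For fixed $x>0$ and $\tau=\Rey^{-x}$, as $\Rey\to\infty$,
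\begin{equation}\label{full}
\av{|u_\tau|^j}=\Rey^{o(1)}\min_{j\le p\le p_j}\tau^{\zeta_p}(\tau\Rey)^{(p-j)/2},
\qquad
\av{|a|^j}=\Rey^{(p_j-j)/2+o(1)} .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{local} and Minkowski's inequality,
\begin{equation}\label{sandwich}
c\,\sup_kw_k\av{b_k^j}^{1/j}\le\av{|u_\tau|^j}^{1/j}\le C\sum_kw_k\av{b_k^j}^{1/j}.
\end{equation}
By (\ref{beta}), the same holds for $a$ with $\gamma_k$ in place of $w_k$. For $0<\alpha<1$, summing two geometric series gives $\sum_kw_k\tau_k^\alpha\le C_\alpha\tau^\alpha$. Since $\av{M_k^j}=\tau_k^{\zeta_j}$, part (a) follows, with the lower bound coming from $\tau_k\asymp\tau$.

For (b), put $g(p)=\zeta_p+(p-j)/2$. This function is concave, with $0<g(j)<j<g(3j)$. Hence $g=j$ has a unique root $p_j$ in $(j,3j)$, and $g'>0$ on $[j,p_j]$.

Let $\av{\cdot}_p$ denote the average with the normalized weight $M_k^p\tau_k^{-\zeta_p}$. The definition of $\rho_k$ gives the identity
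\begin{equation}\label{tilt}
\av{b_k^j}=\Rey^{(p-j)/2}\,\tau_k^{g(p)}\,J,\qquad
J=\av{\min(1,\rho_k)^j\,\rho_k^{-(p-j)/2}}_p .
\end{equation}

\emph{Upper bounds.} For $j\le p\le3j$ we have $J\le1$. If $j\le p<p_j$, then $0<g(p)<j$, and (\ref{sandwich}) gives
\[
\av{|u_\tau|^j}\le C_p\,\Rey^{(p-j)/2}\tau^{g(p)} .
\]
Continuity in $p$ includes the endpoint $p_j$, at the cost of a factor $\Rey^{o(1)}$. For the acceleration take $p_j<p<3j$. Then $g(p)>j$, so $\sum_{k\ge0}\gamma_k\tau_k^{g(p)/j}$ converges and $\av{|a|^j}\le C_p\Rey^{(p-j)/2}$. Let $p$ decrease to $p_j$.

\emph{Lower bounds.} Under $\av{\cdot}_p$ the $k$ summands of $\log M_k$ are independent and identically distributed, with mean $-\zeta_p'\ln2$. By the law of large numbers, with probability tending to one as $k\to\infty$,
\begin{equation}\label{LLN}
\rho_k=\Rey\,\tau_k^{2g'(p)+o(1)} .
\end{equation}
Let $p$ attain the minimum in (\ref{full}). It maximizes $xg(p)-(p-j)/2$ on $[j,p_j]$, so it can be chosen independently of $\Rey$. There are three cases.
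\begin{itemize}
\item If $p=j$, then $2xg'(j)\le1$. Choose $\tau_k\asymp\tau$. Then (\ref{LLN}) gives $\rho_k\ge\Rey^{-o(1)}$, and the factor $\rho_k^{-(p-j)/2}$ equals $1$.
\item If $j<p<p_j$, then $2xg'(p)=1$. Choose $\tau_k\asymp\tau$. Then $\rho_k=\Rey^{o(1)}$.
\item If $p=p_j$, then $2xg'(p_j)\ge1$. Choose $\tau_k\asymp\Rey^{-1/(2g'(p_j))}\ge\tau$. Then $\rho_k=\Rey^{o(1)}$ and $w_k\asymp\tau/\tau_k$.
\end{itemize}
In each case $J\ge\Rey^{-o(1)}$ and $w_k^j\tau_k^{g(p)}\asymp\tau^{g(p)}$. Hence (\ref{sandwich}) and (\ref{tilt}) give the lower bound for $u_\tau$. The index $k$ of the third case does not depend on $x$, and it gives $\gamma_k^j\av{b_k^j}\ge\Rey^{(p_j-j)/2-o(1)}$. This is the lower bound for $a$.
\end{proof}

The three cases are the inertial range, the intermediate dissipation range \cite{FV} and the smooth range. In the second case $\tau=\Rey^{-1/(1+2H)}$ with $H=\zeta_p'$. This is the fluctuating dissipative time of Lagrangian multifractal phenomenology \cite{Borgas}. The exponents are the ones that phenomenology predicts, and Theorem~\ref{cascade} shows that a causal, mixing, isotropic velocity has them.

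For the lognormal choice with $0<\lambda^2\le1$, part (a) derives (\ref{parabola}) for $1<j<2+\lambda^{-2}$. The upper limit cannot be raised in any model with stationary increments. Beyond it $\zeta_j$ is negative, whereas $\|u_\tau\|\le\|u_1\|+\|u_{1-\tau}\|$ would stay bounded as $\tau\to0$.

With Beck's value $\lambda^2=0.085$, the equation for $p_2$ is $0.085p^2-2.17p+6=0$. Thus $p_2\approx3.155$, and the acceleration variance grows with exponent $0.577$ in $\Rey$. A fixed cutoff at the Kolmogorov time would give $\frac12$.

\section{The limits of universality}

Can Theorem~\ref{main} be extended to lower orders? Consider a signal that switches between two opposite unit vectors at the points of a unit Poisson process. It is bounded and mixing. For every $j>0$ and $0<\tau\le1$ it satisfies
\[
\av{|U_\tau|^j}=2^{j-1}(1-e^{-2\tau})\asymp\tau .
\]

\begin{proposition}
No environment gives $\av{|u_\tau|^j}\asymp\tau$ on $(0,1]$ for any $0<j<1$. No environment gives it for $j=1,2,3$ simultaneously.
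\end{proposition}

\begin{proof}
Lemma~\ref{local} gives $\av{|u_\tau|^j}\asymp\av{Q_\tau^j}$ for all $j>0$. The first claim follows from $Q_\tau\ge\tau Q_1$.

Now suppose that $\av{Q_\tau}\le C\tau$ and $\av{Q_\tau^3}\le C\tau$. Then $\av{Q_*}\le C$ by monotone convergence. For $\eta>0$, the Cauchy--Schwarz inequality and $Q_\tau\le\tau Q_*$ give
\[
\av{Q_\tau^2}\le\eta\av{Q_\tau}+\av{Q_\tau^3}^{1/2}\av{Q_\tau1_{Q_\tau>\eta}}^{1/2}
\le C\eta\tau+C^{1/2}\tau\av{Q_*1_{Q_*>\eta/\tau}}^{1/2}.
\]
The last average tends to zero as $\tau\to0$. Since $\eta$ is arbitrary, $\av{Q_\tau^2}=o(\tau)$.
\end{proof}

So the range $j>1$ is optimal. The theorems also concern absolute moments up to constant factors. They do not identify the probability densities of $V$, or its signed moments such as the skewness of the power. We have made no new comparison with data.

There is a consequence for such comparisons. Since every stationary signal has a superstatistical counterpart, measured exponents of order $j>1$ cannot refute superstatistics as such. They can test a specific law for the temperatures, such as (\ref{casc}).

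\section{Summary}

\begin{itemize}
\item One hierarchy of Langevin equations with slow temperatures reproduces the structure functions, acceleration moments and averaged magnitude correlations of any stationary signal of finite energy, in the sense of (\ref{equiv}). The constants are independent of the Reynolds number.
\item This holds for all orders greater than one at once, and that range cannot be extended.
\item An ensemble of Gaussian processes can match the structure functions and keep the covariance exact.
\item An explicit cascade of temperatures yields Beck's exponents, the intermediate dissipation range and the multifractal acceleration exponents from a single causal, mixing velocity.
\end{itemize}

\end{document}
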